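\documentclass[11pt,leqno]{amsart}
\usepackage{enumerate,amssymb,amsmath,amsthm}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\tchi}{\tilde\chi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[A short proof of $L^p$ bounds for wave operators]{A short proof of the $L^p$ bounds for four-dimensional wave operators with a threshold eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $H=-\Delta+V$ on $\R^4$ has an eigenvalue, but no resonance, at zero energy. Goldberg and Green proved that its wave operators are bounded on $L^p(\R^4)$ for $1\leq p<4$, and for $1\leq p<\infty$ if the first moments of $V\psi$ vanish for each zero energy eigenfunction $\psi$. We give a short proof that uses no threshold expansion of the perturbed resolvent. An a priori estimate for the Lippmann--Schwinger equation bounds each dyadic piece of the wave operator on $L^\infty$. Both ranges of $p$, including $p=1$, then follow by scaling and interpolation.
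\end{abstract}

\maketitle

\section{Introduction}

This note concerns a theorem of Goldberg and Green \cite{GG4}, which settled a conjecture of Jensen and Yajima \cite{JY} about wave operators on $\R^4$ in the presence of a threshold eigenvalue. Our purpose is to prove it in a simpler way.

Let $H_0=-\Delta$ and $H=H_0+V$ on $L^2(\R^4)$, with $V$ real-valued. For the potentials considered here, the wave operators
\[
W_\pm f=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}f
\]
exist and are complete. They satisfy $F(H)P_{ac}(H)=W_\pm F(H_0)W_\pm^*$, so $L^p$ bounds for $W_\pm$ carry multiplier and dispersive estimates over from $H_0$ to $H$. The admissible exponents depend on the solutions of $H\psi=0$. A nonzero solution is a zero energy eigenfunction if $\psi\in L^2$. It is a resonance if $\psi\notin L^2$ but $\la x\ra^{-\eps}\psi\in L^2$ for every $\eps>0$.

The $L^p$ theory began with Yajima \cite{Y95,Y95e}, who obtained all $1\leq p\leq\infty$ in dimensions three and higher when neither obstruction occurs. Threshold eigenvalues in dimensions five and higher are treated in \cite{FY,GG,Y16}, among others. In four dimensions, Jensen and Yajima \cite{JY} obtained the range $\frac43<p<4$ for an eigenvalue without a resonance. The following result is stated in \cite{GG4} for $\beta>6$. The slightly weaker hypothesis below costs nothing extra.

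\begin{theorem}\label{thm:main}
Let $|V(x)|\les\la x\ra^{-\beta}$ for some $\beta>\frac{11}2$, and let
\begin{equation}\label{eq:Vhat}
\mathcal F\big(\la\cdot\ra^{2\sigma}V\big)\in L^{3/2}(\R^4)\quad\text{for some }\sigma>\tfrac23 .
\end{equation}
Suppose that zero is an eigenvalue of $H$ and that there is no resonance.
\begin{enumerate}[i)]
\item $W_\pm$ are bounded on $L^p(\R^4)$ for $1\leq p<4$.
\item If every zero energy eigenfunction $\psi$ satisfies $\int xV(x)\psi(x)\,dx=0$, then $W_\pm$ are bounded on $L^p(\R^4)$ for $1\leq p<\infty$.
\end{enumerate}
\end{theorem}

The proof in \cite{GG4} takes from \cite{JY} an expansion of the perturbed resolvent at zero, together with bounds for its regular terms and for high energies. It then estimates the kernels of the two singular terms in three regions of $\R^4\times\R^4$, using cancellation in both variables for the leading one. Yajima \cite{Y22} later gave another proof of the low energy bounds for $p>1$. Erdo\u gan, Green and LaMaster \cite{EGL} and Cheng, Miao and Yao \cite{CMY} treat all dimensions $n\geq3$ and also the endpoint $p=\infty$. On $\R^4$ they assume $\beta>9$ and $\beta>8$ respectively. Each of these arguments first inverts an operator family near zero energy, and then bounds its singular part and its remainder separately.

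We do not compute that inverse. Let $W=W_-$, let $\chi_h(D)$ be a Littlewood--Paley projection to frequencies $|\xi|\approx h$, and put
\[
N(h)=\|W\chi_h(D)\|_{L^\infty\to L^\infty}.
\]
The low energy argument has two steps. First, scaling shows that $(W-I)\chi_h(D)$ has norm $O(h^2N(h))$ on $L^p$ for $1\leq p<2$. Second, for small $h$ the Lippmann--Schwinger equation gives
\[
N(h)\les h^{-1}+hN(h),
\]
with $1$ in place of $h^{-1}$ in case ii). The last term can be absorbed, and it remains to interpolate and sum a geometric series. Only one oscillatory integral is estimated, and it does not involve $V$.

The same tools handle high energies. The facts we quote from scattering theory are the stationary formula for $W$, the limiting absorption principle at positive energies, and Yajima's bound for the individual Born terms. None of them depends on the behavior of $H$ at zero.

Several ingredients come from earlier work. The representation of the wave operator by translates of a model operator composed with Fourier multipliers is that of Yajima \cite{Y22}, whose proof is the closest to ours. Vanishing moments are traded for powers of the input frequency in \cite{GY,EGL}. Wiener algebra methods were applied to three-dimensional wave operators by Beceanu \cite{B} and by Beceanu and Schlag \cite{BS}. The logarithmic form in Lemma~\ref{lem:zero} and its nondegeneracy are familiar from the resolvent expansions of \cite{J,EGG}. What we add is the reduction of all the low energy bounds to $N(h)$, and the a priori estimate for that quantity.

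Since $W_+f=\overline{W_-\bar f}$, it is enough to consider $W$. Section~\ref{sec:prelim} sets up the notation and the lemmas, and Section~\ref{sec:main} proves the theorem. Section~\ref{sec:res} comments briefly on resonances. The estimates for the free resolvent are proved in Appendix~\ref{sec:app}.

\section{Preliminary Steps}\label{sec:prelim}

\subsection{The stationary representation}
Write $R_0^\pm(\lambda^2)=(H_0-\lambda^2\mp i0)^{-1}$ and $R_V^+(\lambda^2)=(H-\lambda^2-i0)^{-1}$, and let $L^{2,s}=\la x\ra^{-s}L^2$. We use three standard facts, all collected in \cite[Sections 1--3]{FY}.

\begin{enumerate}[(a)]
\item \emph{Limiting absorption} (see also \cite{Ag}). Let $0\leq j\leq3$ and $j+\frac12<s<\beta-\frac12$. As maps from $L^{2,s}$ to $L^{2,-s}$, both $R_0^+(\lambda^2)$ and $R_V^+(\lambda^2)$ are $C^j$ functions of $\lambda>0$. For each $\lambda_0>0$, their derivatives of orders $0,\dots,j$ have norm $O(\lambda^{-1})$ on $\lambda\geq\lambda_0$.
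\item \emph{The stationary formula.} If $\hat f\in C_c^\infty(\R^4\setminus\{0\})$, then
\[
Wf=f-\frac1{\pi i}\int_0^\infty\lambda R_V^+(\lambda^2)V\,[R_0^+-R_0^-](\lambda^2)f\,d\lambda .
\]
\item \emph{The Born terms} (\cite{Y95}; see \cite[Section 2.2]{FY}). Under \eqref{eq:Vhat}, each operator
\[
\Omega_n=\frac1{\pi i}\int_0^\infty\lambda\big(R_0^+(\lambda^2)V\big)^n[R_0^+-R_0^-](\lambda^2)\,d\lambda,\qquad n\geq0,
\]
is bounded on $L^p$ for $1\leq p\leq\infty$. Here $\Omega_0=I$.
\end{enumerate}

We normalize $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Fix radial functions $\chi,\tchi\in C_c^\infty(\R^4\setminus\{0\})$ with $\tchi\chi=\chi$ and $\sum_{h\in2^{\mathbb Z}}\chi(\xi/h)=1$ for $\xi\neq0$. The letter $h$ always denotes a power of $2$, and we put $\chi_h=\chi(\cdot/h)$ and $\tchi_h=\tchi(\cdot/h)$. For a function $a(x,\xi)$, define
\begin{align*}
T_h(a)f(x)&=(2\pi)^{-4}\int a(x,\xi)\chi_h(\xi)\hat f(\xi)\,d\xi,\\
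(\G a)(\cdot,\xi)&=R_0^+(|\xi|^2)Va(\cdot,\xi).
\end{align*}
Let $\phi_0(x,\xi)=e^{ix\cdot\xi}$, and let $\phi=\phi_0-R_V^+(|\xi|^2)V\phi_0$ be the distorted plane wave. The resolvent identity gives the Lippmann--Schwinger equation
\begin{equation}\label{eq:LS}
\phi=\phi_0-\G\phi .
\end{equation}
By Stone's formula, $\frac{\lambda}{\pi i}[R_0^+-R_0^-](\lambda^2)f$ is the integral of $(2\pi)^{-4}\phi_0\hat f$ over the sphere $|\xi|=\lambda$. Hence, on Schwartz functions,
\begin{equation}\label{eq:rep}
W\chi_h(D)=T_h(\phi),\qquad \Omega_n\chi_h(D)=T_h(\G^n\phi_0).
\end{equation}

We measure functions of $\xi$ in the Wiener norm $\|m\|_A=\|\mathcal F^{-1}m\|_1$. This norm is submultiplicative, and it is unchanged by dilations and by multiplication by $e^{ix\cdot\xi}$. It dominates both $\|m\|_\infty$ and the norm of $m(D)$ on every $L^p$. The Cauchy--Schwarz inequality gives Bernstein's bound
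\begin{equation}\label{eq:Bern}
\|m\|_A\les\|m\|_{H^3(\R^4)}.
\end{equation}
Set
\[
[a]_h(x)=\|\chi_h\,a(x,\cdot)\|_A .
\]
This is the $L^1_y$ norm of the integral kernel $T_h(a)(x,y)$. Therefore
\begin{equation}\label{eq:Linfty}
\|[a]_h\|_\infty=\|T_h(a)\|_{\infty\to\infty}=\sup\big\{\|T_h(a)f\|_\infty: f\in\mathcal S,\ \|f\|_\infty\leq1\big\}.
\end{equation}
In particular $N(h)=\|[\phi]_h\|_\infty$. Our main estimate is the following.

\begin{prop}\label{prop:N}
For all sufficiently small $h$, we have $N(h)\les h^{-1}$ in case i) of Theorem~\ref{thm:main}, and $N(h)\les1$ in case ii).
\end{prop}

\subsection{The free resolvent at a fixed frequency scale}
The operator $R_0^+(\lambda^2)$ is convolution with $G_\lambda(x)=\frac{i\lambda}{8\pi|x|}H_1^{(1)}(\lambda|x|)$, and $G_0(x)=(4\pi^2|x|^2)^{-1}$. The series for the Hankel function \cite[Chapter 9]{AS} shows that
\begin{equation}\label{eq:G}
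G_\lambda(x)=G_0(x)+\lambda^2\Big(c_0-\frac{\log(\lambda|x|)}{8\pi^2}+E(\lambda|x|)\Big),
\end{equation}
where $c_0$ is a constant and $E(t)=t^2\big(E_1(t)+E_2(t)\log t\big)$ with $E_1,E_2$ entire.

\begin{lemma}\label{lem:free}
Uniformly in $h$ and $x\neq0$,
\begin{align}
\|\tchi_h\,G_{|\xi|}(x)\|_A&\les|x|^{-2}+h^2,\label{eq:G1}\\
\|\tchi_h\,(G_{|\xi|}(x)-G_0(x))\|_A&\les h|x|^{-1}+h^2,\label{eq:G2}\\
\|\tchi_h\,E(|\xi||x|)\|_A&\les h|x|.\label{eq:G3}
\end{align}
For $1\leq p<2$, the operator
\[
K_hf(x)=(2\pi)^{-4}\int G_{|\xi|}(x)\tchi_h(\xi)\hat f(\xi)\,d\xi
\]
satisfies $\|K_h\|_{p\to p}\les h^2$.
\end{lemma}

The proof is in Appendix~\ref{sec:app}. The next lemma converts Wiener norm bounds into $L^p$ bounds.

\begin{lemma}\label{lem:Gamma}
For every $h$,
\begin{equation}\label{eq:Gam}
[\G a]_h(x)\les\int\big(|x-z|^{-2}+h^2\big)|V(z)|\,[a]_h(z)\,dz .
\end{equation}
If $[a]_h\leq M$, then
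\begin{equation}\label{eq:Lp}
\|T_h(\G a)\|_{p\to p}\les
\begin{cases}
h^2M&\text{if }1\leq p<2,\\
(1+h^2)M&\text{if }2\leq p\leq\infty.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $m_z(\xi)=\chi_h(\xi)a(z,\xi)$, so that $\|m_z\|_A=[a]_h(z)$ and
\[
\chi_h(\xi)\,\G a(x,\xi)=\int\tchi_h(\xi)G_{|\xi|}(x-z)\,m_z(\xi)V(z)\,dz .
\]
Taking Wiener norms and using \eqref{eq:G1} gives \eqref{eq:Gam}. By \eqref{eq:Linfty}, this proves \eqref{eq:Lp} for $p=\infty$. Integrating the same identity against $\hat f$ gives
\[
T_h(\G a)f(x)=\int V(z)\,\big(K_h\,m_z(D)f\big)(x-z)\,dz .
\]
For $1\leq p<2$, Minkowski's inequality bounds the $L^p$ norm of this function by $Ch^2\|V\|_1M\|f\|_p$. Interpolation gives the other values of $p$.
\end{proof}

\subsection{The equation at zero energy}
Let $\G_0u=G_0*(Vu)$, and let $\mathcal E$ be the null space of $I+\G_0$ in $L^\infty$. For $\psi\in\mathcal E$, define
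\[
\ell_\psi(u)=-\frac1{8\pi^2}\iint V\psi(w)\,\log|w-z|\;Vu(z)\,dz\,dw .
\]
This is a bounded functional on $L^\infty$, because $\la x\ra V\in L^1\cap L^\infty$.

\begin{lemma}\label{lem:zero}
The space $\mathcal E$ is finite-dimensional. Each nonzero $\psi\in\mathcal E$ is a zero energy eigenfunction with $|\psi(x)|\les\la x\ra^{-2}$ and
\begin{equation}\label{eq:mean}
\int V\psi\,dx=0 .
\end{equation}
If $\psi_1,\dots,\psi_d$ is a basis of $\mathcal E$, then for all $u\in L^\infty$,
\begin{equation}\label{eq:Fred}
\|u\|_\infty\les\|(I+\G_0)u\|_\infty+\sum_{j=1}^d|\ell_{\psi_j}(u)| .
\end{equation}
\end{lemma}

\begin{proof}
Since $\beta>4$, we have $|\G_0u(x)|\les\la x\ra^{-2}\|u\|_\infty$ and $|\nabla\G_0u|\les\|u\|_\infty$. By the Arzel\`a--Ascoli theorem $\G_0$ is compact on $L^\infty$, so $\dim\mathcal E<\infty$. Any $\psi\in\mathcal E$ solves $H\psi=0$ and is $O(\la x\ra^{-2})$. As there is no resonance, $\psi\in L^2$. Now $\hat\psi=-|\xi|^{-2}\widehat{V\psi}$, where $\widehat{V\psi}$ is continuous and $|\xi|^{-2}$ is not square integrable near the origin. This forces \eqref{eq:mean}.

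Suppose that \eqref{eq:Fred} fails. Then its right side tends to zero along a sequence of unit vectors $u_n$. Since $u_n=-\G_0u_n+o(1)$, a subsequence converges to a unit vector $\psi\in\mathcal E$ on which every $\ell_{\psi_j}$ vanishes. As $\bar\psi\in\mathcal E$, it follows that $\ell_{\bar\psi}(\psi)=0$. On the other hand, the formula $-\log r^2=\int_0^\infty(e^{-tr^2}-e^{-t})\,\frac{dt}t$ and \eqref{eq:mean} give
\[
\ell_{\bar\psi}(\psi)=\frac1{16\pi^2}\int_0^\infty\iint\overline{V\psi(w)}\,e^{-t|w-z|^2}\,V\psi(z)\,dz\,dw\,\frac{dt}t .
\]
A Gaussian has a strictly positive Fourier transform, so this is positive unless $V\psi=0$. Hence $\psi=-\G_0\psi=0$, a contradiction.
\end{proof}

\section{Main Estimates for $\phi(x,\xi)$}\label{sec:main}

We begin with a crude bound at positive energies. It controls the tail of the Born series, and it shows that $N(h)$ is finite, which the absorption argument requires.

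\subsection{Estimates when $h$ is bounded below}

\begin{lemma}\label{lem:high}
Let $h_0>0$ and $n\geq3$. Then $\|[\G^n\phi]_h\|_\infty\leq C(n,h_0)\,h^{8-n}$ for all $h\geq h_0$. Moreover, $N(h)<\infty$ for every $h$.
\end{lemma}

\begin{proof}
Write $\beta=\frac{11}2+2\eps$ and $s_j=j+\frac12+\eps$. For $m\geq1$ we have $\G^m\phi=(R_0^+V)^{m-1}R_V^+V\phi_0$. A $\xi$-derivative of this function of order at most three is a linear combination of terms
\[
S_1VS_2V\cdots S_mVx^\gamma\phi_0,\qquad j_1+\dots+j_m+|\gamma|\leq3,
\]
where $S_i$ is a $\xi$-derivative of order $j_i$ of $R_0^+(|\xi|^2)$ or $R_V^+(|\xi|^2)$. On the support of $\chi_h$, fact (a) shows that $S_i:L^{2,s_{j_i}}\to L^{2,-s_{j_i}}$ has norm $O(h^{-1})$. Each $V$ between two resolvents supplies the required weight, because $s_{j_i}+s_{j_{i+1}}\leq4+2\eps<\beta$. The last factor $Vx^\gamma\phi_0$ is bounded in $L^{2,s_{j_m}}$, because $\beta-|\gamma|-s_{j_m}>2$. Thus each term is $O(h^{-m})$ in $L^{2,-s_3}$.

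The support of $\chi_h$ has measure $O(h^4)$, so \eqref{eq:Bern} and Fubini's theorem show that $[\G^m\phi]_h$ is $O(h^{2-m})$ in $L^{2,-s_3}$. Since $\beta-s_3>2$,
\[
\|V[\G^m\phi]_h\|_{L^1\cap L^2}\les h^{2-m}.
\]
The kernel $|x|^{-2}+h^2$ in \eqref{eq:Gam} is the sum of a fixed $L^{4/3}$ function and a function bounded by $Ch^2$. Two applications of \eqref{eq:Gam} and Young's inequality therefore give
\[
\|V[\G^{m+1}\phi]_h\|_{L^1\cap L^4}\les h^{4-m},\qquad\|[\G^{m+2}\phi]_h\|_\infty\les h^{6-m}.
\]
This is the first claim. For the second, write $\phi=\phi_0-\G\phi_0+\G^2\phi_0-\G^3\phi$. The last term is covered by the first claim with $h_0=h$. The others are covered by \eqref{eq:Gam}, since $[\phi_0]_h=\|\chi\|_A$.
\end{proof}

\subsection{Estimates when $h$ is small}

\begin{proof}[Proof of Proposition~\ref{prop:N}]
Put $k=1$ in case i) and $k=2$ in case ii). By Lemma~\ref{lem:zero}, for each $\psi\in\mathcal E$ we have $|x|^kV\psi\in L^1$, and the moments of $V\psi$ of order less than $k$ vanish.

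Let $h\leq1$, let $f\in\mathcal S$ satisfy $\|f\|_\infty\leq1$, and put $u=T_h(\phi)f$. We estimate the right side of \eqref{eq:Fred}. Both $u$ and $\chi_h\phi$ are bounded by $N(h)<\infty$, which justifies the changes in the order of integration below.

Rewrite \eqref{eq:LS} as
\begin{equation}\label{eq:LS0}
(I+\G_0)\phi(w,\xi)=e^{iw\cdot\xi}-\int(G_{|\xi|}-G_0)(w-z)\,V(z)\phi(z,\xi)\,dz .
\end{equation}
Since $\G_0$ does not depend on $\xi$, we have $(I+\G_0)u=T_h\big((I+\G_0)\phi\big)f$. By \eqref{eq:G2},
\begin{equation}\label{eq:est1}
\begin{split}
\|(I+\G_0)u\|_\infty&\les1+N(h)\sup_w\int\Big(\frac h{|w-z|}+h^2\Big)|V(z)|\,dz\\
&\les1+hN(h).
\end{split}
\end{equation}

Next, integrate \eqref{eq:LS0} against $V\psi(w)$, where $\psi\in\mathcal E$. By the symmetry of $G_0$, the left side becomes $\int(\psi+\G_0\psi)V\phi=0$. On the right side insert \eqref{eq:G}. The terms $c_0$ and $\log|\xi|$ do not depend on $w$, so they drop out by \eqref{eq:mean}. After division by $|\xi|^2$ we are left with
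\begin{equation}\label{eq:solv}
\begin{split}
\ell_\psi(\phi(\cdot,\xi))={}&|\xi|^{-2}\int V\psi(w)e^{iw\cdot\xi}\,dw\\
&-\iint V\psi(w)\,E(|\xi||w-z|)\,V(z)\phi(z,\xi)\,dz\,dw .
\end{split}
\end{equation}
Multiply by $\chi_h$ and take Wiener norms. Let $\eta$ be the Schwartz function with $\hat\eta=|\xi|^{-2}\chi$. The first term contributes
\[
h^{-2}\int\Big|\int V\psi(w)\,\eta(y+hw)\,dw\Big|\,dy\les h^{k-2}\,\|\nabla^k\eta\|_1\,\big\||w|^kV\psi\big\|_1 .
\]
Here we used the vanishing moments to subtract from $\eta(y+hw)$ its Taylor polynomial of degree $k-1$ in $w$. By \eqref{eq:G3}, the second term contributes at most
\[
ChN(h)\iint|V\psi(w)|\,|w-z|\,|V(z)|\,dz\,dw\les hN(h).
\]
Since $\ell_\psi(u)=(2\pi)^{-4}\int\ell_\psi(\phi(\cdot,\xi))\chi_h(\xi)\hat f(\xi)\,d\xi$, we conclude that
\begin{equation}\label{eq:est2}
|\ell_\psi(u)|\les h^{k-2}+hN(h).
\end{equation}

Insert \eqref{eq:est1} and \eqref{eq:est2} into \eqref{eq:Fred} and take the supremum over $f$. By \eqref{eq:Linfty},
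\[
N(h)\leq Ch^{k-2}+ChN(h),
\]
with $C$ independent of $h\leq1$. As $N(h)$ is finite, $N(h)\leq2Ch^{k-2}$ once $Ch\leq\frac12$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:main}}

\begin{proof}
Choose $h_0\leq1$ so that Proposition~\ref{prop:N} holds for $h\leq h_0$, and let $\Psi=\sum_{h>h_0}\chi_h$. We use \eqref{eq:LS} for $h\leq h_0$, and its iterate $\phi=\sum_{n=0}^{11}(-\G)^n\phi_0+\G^{12}\phi$ for $h>h_0$. For $f\in\mathcal S$, summing \eqref{eq:rep} over $h$ gives
\begin{align*}
Wf={}&f+\sum_{n=1}^{11}(-1)^n\Omega_n\Psi(D)f\\
&+\sum_{h>h_0}T_h(\G^{12}\phi)f-\sum_{h\leq h_0}T_h(\G\phi)f,
\end{align*}
with convergence in $L^2$. The finite sum is bounded on every $L^p$ by fact (c), since $1-\Psi\in C_c^\infty$. It suffices to show that the $L^p$ operator norms are summable in each of the two series.

For $h>h_0$, Lemma~\ref{lem:high} with $n=11$ and \eqref{eq:Lp} give
\[
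\|T_h(\G^{12}\phi)\|_{p\to p}\les h^2\,h^{-3}=h^{-1},\qquad1\leq p\leq\infty,
\]
which is summable.

For $h\leq h_0$, take $1\leq q<2$ with $q\leq p$. Interpolating the bounds \eqref{eq:Lp} on $L^q$ and $L^\infty$ gives
\[
\|T_h(\G\phi)\|_{p\to p}\les h^{2q/p}N(h).
\]
In case i) we have $N(h)\les h^{-1}$. Since $p<4$, we can choose $q>p/2$, and the series converges. In case ii) we have $N(h)\les1$, and the choice $q=1$ works for every $p<\infty$.
\end{proof}

\section{Remarks On Resonances and Endpoints}\label{sec:res}

The absence of a resonance enters through \eqref{eq:mean}, which we used three times. It makes the logarithmic form positive, it removes $\log|\xi|$ from \eqref{eq:solv}, and it gains a factor of $h$ in the first term of \eqref{eq:solv}. The hypothesis cannot be dropped. If there is a resonance and $V$ decays fast enough, the low energy part of $W$ is bounded on $L^p$ exactly when $1<p\leq2$, see \cite{Y22,CMY}.

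In case ii) our argument bounds the operators $W\chi_h(D)$ on $L^\infty$ uniformly in $h$, but it does not bound their sum. For $\beta>8$, it is shown in \cite{CMY} that $L^\infty$ boundedness requires a further condition on the second moments of $V\psi$.

\appendix
\section{Integral Estimates}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
We have $G_{h\lambda}(x)=h^2G_\lambda(hx)$. The Wiener norm is dilation invariant, and $K_h$ is conjugate to $h^2K_1$ by a dilation. We may therefore assume that $h=1$.

The standard asymptotics of Bessel functions \cite[Chapter 9]{AS} give
\[
G_\lambda(x)=\frac{e^{i\lambda|x|}}{|x|^2}\,\omega(\lambda|x|),\qquad
\int_{S^3}e^{-iy\cdot\theta}\,d\theta=\sum_\pm e^{\pm i|y|}\omega_\pm(|y|),
\]
where $|(t\partial_t)^j\omega(t)|\les_j\la t\ra^{1/2}$ and $|(t\partial_t)^j\omega_\pm(t)|\les_j\la t\ra^{-3/2}$ for all $j\geq0$. In polar coordinates, the kernel of $K_1$ is
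\[
K(x,y)=\frac{1}{(2\pi)^4|x|^2}\sum_\pm\int_0^\infty e^{i\lambda(|x|\pm|y|)}\omega(\lambda|x|)\,\omega_\pm(\lambda|y|)\,\tchi(\lambda)\lambda^3\,d\lambda .
\]
The integrand is smooth and supported in a fixed compact subset of $(0,\infty)$. Integrating by parts, and then using $\la x\ra\les\la y\ra\la|x|-|y|\ra$, we obtain
\[
|K(x,y)|\les\frac{\la x\ra^{1/2}}{|x|^2\la y\ra^{3/2}\la|x|-|y|\ra^{7}}\les\frac1{|x|^2\la x\ra\la|x|-|y|\ra^5}.
\]
It follows that
\[
\int|K(x,y)|\,dy\les|x|^{-2}+1,\qquad\int_{|x|>1}|K(x,y)|\,dx\les1 .
\]
The first of these bounds is \eqref{eq:G1}. By Schur's test, the part of $K$ with $|x|>1$ is bounded on every $L^p$. For $|x|\leq1$ we have $|K(x,y)|\les|x|^{-2}\la y\ra^{-5}$, so by H\"older's inequality this part is bounded on $L^p$ for $1\leq p<2$. This proves the claim about $K_1$.

It remains to prove \eqref{eq:G2} and \eqref{eq:G3}. Let $r=|x|$. If $r\leq1$, the form of $E$ and \eqref{eq:Bern} give
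\[
\|\tchi\,E(|\xi|r)\|_A\les r^2(1+|\log r|)\les r .
\]
Then \eqref{eq:G} bounds the left side of \eqref{eq:G2} by $C(1+|\log r|)\les r^{-1}$.

If $r\geq1$, then \eqref{eq:G2} follows from \eqref{eq:G1}. Solve \eqref{eq:G} for $E$, and note that $|\xi|^{-2}$ and $\log|\xi|$ agree with $C_c^\infty$ functions on the support of $\tchi$. This gives $\|\tchi\,E(|\xi|r)\|_A\les1+\log r\les r$.
\end{proof}

\end{document}
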